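# The quantum S-equation and quantum para-Kähler algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai proved that left-symmetric bialgebras are equivalent to para-Kähler Lie algebras, and that symmetric solutions of his S-equation produce them. He asked for a quantum S-equation. We give one, and prove that its solutions correspond bijectively, by an explicit formula, to formal solutions of the S-equation. No symmetry, invariance or nondegeneracy is assumed. We then lift Bai's equivalence to all orders in ℏ: left-symmetric bialgebras over $k[[\hbar]]$ are equivalent to nondegenerate triangular quantized enveloping algebras that factor into two Lagrangian coideal subalgebras. We also classify the classical solutions without any symmetry hypothesis.

## 1. Introduction

Let $k$ be a field of characteristic 0 and put $K=k[[\hbar]]$. Modules over $K$ are topologically free. Tensor products and enveloping algebras over $K$ are ℏ-adically completed.

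A *left-symmetric algebra* $(A,\cdot)$ satisfies $[L_x,L_y]=L_{[x,y]}$, where $L_xy=x\cdot y$ and $[x,y]=x\cdot y-y\cdot x$. Its Lie algebra is denoted $\mathfrak g(A)$.

A *left-symmetric bialgebra* is a pair of finite-dimensional left-symmetric algebras $P$ and $Q=P^*$ whose dual coproducts $\alpha:P\to P\otimes P$ and $\beta:Q\to Q\otimes Q$ are 1-cocycles for $L\otimes1+1\otimes\mathrm{ad}$. A *para-Kähler Lie algebra* is a symplectic Lie algebra $(D,\omega)$ with a decomposition $D=P\oplus Q$ into Lagrangian subalgebras.

### 1.1 Known results

Bai's main theorem [1, Props. 2.4, 4.2, 4.3] says that these two notions are equivalent. Take dual bases $e_i\in P$, $e^i\in Q$, with $e_i\cdot e_j=\sum c_{ij}^le_l$ and $e^i\cdot e^j=\sum f_{ij}^le^l$. The *double* $D=P\oplus Q$ has

$$[e_j,e^i]=\sum_l f_{il}^je_l-\sum_l c_{jl}^ie^l,\qquad \omega(e^i,e_j)=\delta_{ij}. \tag{1}$$

It has a left-symmetric product, extending those of $P$ and $Q$, given by

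$$\omega(x,y\cdot z)=\omega([x,y],z). \tag{2}$$

These statements are identities between structure constants, so they also hold for free $K$-modules of finite rank. We write $r_D=\sum e_i\otimes e^i$.

For $r\in A\otimes A$, put $\alpha_r(x)=(L_x\otimes1+1\otimes\mathrm{ad}_x)r$ and

$$S(r)=[r_{12},r_{23}]+r_{13}\cdot r_{23}-r_{13}\cdot r_{12}.$$

For symmetric $r$, the equation $S(r)=0$ is Bai's *S-equation* [1, §6, Remark 2], and it makes $(A,\alpha_r)$ a left-symmetric bialgebra. We use this form of the equation for arbitrary $r$.

Benayadi–Boucetta [2] and Wang–Bai–Liu–Sheng [3] extended Bai's construction under invariance conditions on $r-r_{21}$. Lin–Zhou–Bai [4] obtained Lie bialgebras from left-symmetric ones. Liu–Bai–Guo [5] extended the equivalence to other bilinear forms. These results are all classical. Bai [1, §1, §7 and Table 1] asked for a "quantum S-equation", and to my knowledge that question has remained open.

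On the quantum side, Drinfeld [6] quantized skew-symmetric $r$-matrices by twists. Enriquez–Etingof [7] used the Shapovalov form to construct a twist in $U(P)\otimes U(Q)$ for each para-Kähler Lie algebra; see also [8]. Star products with separation of variables were classified by Karabegov [9], and the invariant ones by Müller-Bahns–Neumaier [10]. Thus the existence of some twist on the double is known, and I do not claim it.

### 1.2 New results

The first result removes the symmetry hypothesis of [1] and the invariance hypothesis of [3], and gives a converse.

**Theorem A.** *Let $A$ be any left-symmetric algebra over $k$. Write $r=\sum_{i=1}^np_i\otimes q_i$ with $n$ minimal. Let $P$ and $Q$ be the spans of the $p_i$ and the $q_i$, paired by $\langle q_i,p_j\rangle=\delta_{ij}$. Then $S(r)=0$ if and only if:*

1. *$P$ and $Q$ are subalgebras of $A$ and form a left-symmetric bialgebra; and*
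2. *the sum map from its double $P\oplus Q$ to $\mathfrak g(A)$ is a Lie homomorphism.*

*So every solution gives a para-Kähler Lie algebra. Every para-Kähler Lie algebra arises in this way.*

Now let $A$ be a left-symmetric algebra over $K$, for example $A_0[[\hbar]]$. Let $U=U(\mathfrak g(A))$, with coproduct $\Delta$ and counit $\varepsilon$. Juxtaposition denotes the product in $U$, and $L$ extends to an action of $U$ on $A$.

The Lie algebra $\mathfrak g(A)$ acts on $K\mathbf 1\oplus A$ by $x\mathbf 1=x$ and by $L_x$ on $A$. Define $\pi:U\to A$ by $u\mathbf 1=\varepsilon(u)\mathbf 1+\pi(u)$. Then $\pi$ is a projection onto $A\subset U$, and

$$\pi(1)=0,\qquad \pi(uv)=L_u\pi(v)+\varepsilon(v)\pi(u). \tag{3}$$

It encodes the left-symmetric product, since $\pi(xy)=x\cdot y$.

We write $\pi_i$ for $\pi$ applied in the $i$-th tensor factor. We use leg notation, such as $F_{12,3}=(\Delta\otimes1)F$.

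**Definition.** Let $F\in U\otimes U$ satisfy $F\equiv1\pmod\hbar$ and $(\varepsilon\otimes1)F=(1\otimes\varepsilon)F=1$. The *quantum S-equation* for $F$ is

$$F_{12,3}F_{12}=F_{1,23}F_{23},\qquad \pi_1F=\pi_2F. \tag{QS}$$

**Theorem B.** *Let $A$ be a left-symmetric algebra over $K$, of any rank. The map $F\mapsto\pi_1F$ is a bijection*

$$\{\text{solutions of (QS)}\}\longrightarrow\{\rho\in\hbar\,(A\otimes A):S(\rho)=0\}.$$

*Its inverse is given, for $\rho=\sum p_i\otimes q_i$, by*

$$F(\rho)=\sum_{n\ge0}\big((1\otimes N^{-1})T_\rho\big)^n(1\otimes1). \tag{4}$$

*Here $N(v)=v_{(1)}\pi(v_{(2)})$ is invertible on $\ker\varepsilon$, and*

$$T_\rho(u\otimes v)=\sum_i\Big(p_iu\otimes vq_i+u\otimes p_ivq_i-u\otimes v_{(1)}\,p_i\,L_{v_{(2)}}(q_i)\Big).$$

*Moreover $F(\rho)\equiv1+\rho\pmod{\hbar^2}$ and $F(\rho)_{21}=F(\rho_{21})$.*

In particular, the classical limit of (QS) is exactly the S-equation. Each symmetric solution $r$ of Bai's equation has a unique quantization with $\pi_1F=\hbar r$, and this quantization is symmetric.

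In §4 we define a *quantum para-Kähler algebra* $(H,R,B_+,B_-)$ by making the following replacements. The definition mentions neither twists nor left-symmetric products.

| Para-Kähler Lie algebra | Quantum para-Kähler algebra |
|---|---|
| Lie algebra $D$ | quantized enveloping algebra $H$ |
| symplectic form | nondegenerate triangular $R$-matrix |
| subalgebras with $D=P\oplus Q$ | coideal subalgebras with $H\cong B_+\otimes B_-$ |
| $P$ and $Q$ are Lagrangian | $R$ is trivial modulo $B_+$ and modulo $B_-$ |

**Theorem C.** *Left-symmetric bialgebras over $K$ and quantum para-Kähler algebras, each with their isomorphisms, form equivalent categories. A bialgebra with double $D=P\oplus Q$ corresponds to*

$$H=(U(D),\,F^{-1}\Delta F),\qquad R=F_{21}^{-1}F,\qquad B_+=U(P),\qquad B_-=U(Q),$$

*where $F=F(\hbar r_D)$. Modulo ℏ this is Bai's correspondence.*

Theorem C shows that both equations in (QS) are forced. The $R$-matrix of any quantum para-Kähler algebra factors uniquely as $F_{21}^{-1}F$ with $F\in B_+\otimes B_-$ counital, and this factor solves (QS). The first equation of (QS) arises as a projection of the quantum Yang–Baxter equation.

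## 2. The classical equation

**Proof of Theorem A.** We have

$$S(r)=\sum_{i,j}\Big(p_i\otimes[q_i,p_j]\otimes q_j+p_i\otimes p_j\otimes q_i\cdot q_j-p_i\cdot p_j\otimes q_j\otimes q_i\Big).$$

Suppose $S(r)=0$. The $q_i$ are linearly independent, so projecting the first factor to $A/P$ shows that $P$ is a subalgebra. Projecting the third factor to $A/Q$ shows the same for $Q$.

Assume now only that $P$ and $Q$ are subalgebras, with structure constants $c$ and $f$. Compare the coefficients of $p_i\otimes(-)\otimes q_j$. This shows that $S(r)=0$ is equivalent to

$$[p_j,q_i]=\sum_lf_{il}^jp_l-\sum_lc_{jl}^iq_l\quad\text{for all }i,j. \tag{5}$$

By (1), conditions 1 and 2 imply (5). Conversely, (5) gives

$$\alpha(p_j)=\sum_{i,l}f_{il}^j\,p_i\otimes p_l=\sum_ip_i\otimes[p_j,q_i]+\sum_lp_j\cdot p_l\otimes q_l=\alpha_r(p_j),$$

$$\beta(q_i)=\sum_{j,l}c_{jl}^i\,q_j\otimes q_l=\sum_jq_j\otimes[q_i,p_j]+\sum_lq_i\cdot q_l\otimes p_l=\alpha_{r_{21}}(q_i).$$

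So $\alpha$ and $\beta$ are restrictions of coboundaries of $\mathfrak g(A)$, and hence are cocycles. This is condition 1. Condition 2 then follows from (1) and (5).

Finally, in any double, (1) is equation (5) for $r_D$. Thus $S(r_D)=0$, and $r_D$ gives back $D$. This last computation is also valid over $K$. ∎

**Comparison with [1] and [3].** Bai's expression $[[r,r]]$ in [1, (5.5)] is $S(r)_{213}-S(r)$. The quasi-triangular solutions of [3] are those with $[[r,r]]=0$ and $\alpha_a=0$, where $a=r-r_{21}$. They all satisfy $S(r)=0$.

To see this, put $\xi_+=(\xi\otimes1)r$ and $\xi_-=(1\otimes\xi)r$ for $\xi\in A^*$. As a trilinear form, $S=S(r)$ is

$$S(\xi,\eta,\zeta)=\langle\eta,[\xi_+,\zeta_-]\rangle+\langle\zeta,\xi_+\cdot\eta_+\rangle-\langle\xi,\zeta_-\cdot\eta_-\rangle .$$

Expanding gives

$$S(\xi,\eta,\zeta)-S(\eta,\xi,\zeta)-S(\xi,\zeta,\eta)=\langle\eta\otimes\zeta,\alpha_a(\xi_+)\rangle+\langle\eta\otimes\xi,\alpha_a(\zeta_-)\rangle .$$

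So when $\alpha_a=0$, the equations $[[r,r]]=0$ and $S(r)=0$ are equivalent.

Theorem A covers strictly more solutions. In $A=k[x,y]/(x^2,y^2)$, the tensor $r=x\otimes y$ has $S(r)=0$, but $\alpha_a(x)=-xy\otimes x\neq0$. It is not quasi-triangular in any subalgebra containing $x$ and $y$.

## 3. Proof of Theorem B

Put $J=\ker\varepsilon\cap\ker\pi$, so that $U=K\oplus A\oplus J$. Set

$$\Omega(F)=F_{12,3}F_{12}-F_{1,23}F_{23}.$$

A counital $F$ satisfies $\pi_1F=\pi_2F=\rho$ exactly when $\rho\in A\otimes A$ and $F\in1+\rho+J\otimes J$.

**Lemma 1.** *If $\rho=\sum p_i\otimes q_i\in A\otimes A$ and $F=\sum F'\otimes F''\in1+\rho+J\otimes J$, then $\pi_1\pi_3\,\Omega(F)=-S(\rho)$.*

*Proof.* By (3),

$$\pi_3(F_{12,3}F_{12})=\sum_i\Delta(p_i)F\otimes q_i. \tag{6}$$

Apply $\pi_1$ and use $\pi(p_iF')=p_i\cdot\pi(F')+\varepsilon(F')p_i$. This gives

$$\pi_1\pi_3(F_{12,3}F_{12})=\rho_{13}+\rho_{13}\cdot\rho_{12}+\rho_{23}\rho_{12},$$

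where the last product is taken in $U$. In the same way,

$$\pi_1\pi_3(F_{1,23}F_{23})=\rho_{13}+\rho_{13}\cdot\rho_{23}+\rho_{12}\rho_{23}.$$

Subtracting proves the lemma. ∎

So every solution of (QS) gives a solution of the S-equation. The next lemma will show that this is the only obstruction to solving (QS).

Let $C$ be an enveloping algebra over $k$ and $C^+=\ker\varepsilon$. Put $\bar\Delta u=\Delta u-u\otimes1-1\otimes u$. The cobar differential on $(C^+)^{\otimes n}$ is $d=\sum_i(-1)^{i-1}\bar\Delta_i$. We use Cartier's theorem [11, Ch. XVIII]:

> For $C=U(\mathfrak g)$, every $n$-cocycle is the sum of a coboundary and an antisymmetric tensor in $\mathfrak g^{\otimes n}$.

**Lemma 2.** *Work modulo ℏ. If $\Theta\in(U^+)^{\otimes3}$ satisfies $d\Theta=0$ and $\pi_1\pi_3\Theta=0$, then $\Theta=dG$ for some $G\in J\otimes J$.*

*Proof.* Consider the map

$$U\to\mathrm{Sym}(A),\qquad u\mapsto\sum_{n\ge0}\frac1{n!}\,\pi(u_{(1)})\cdots\pi(u_{(n)}).$$

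It is a filtered coalgebra map that induces the identity on associated graded spaces, so it is an isomorphism. It carries $\pi$ to the projection onto degree 1, and $J$ to $\mathrm{Sym}^{\ge2}A$. This is the identification of Guin–Oudom [12].

We may therefore regard tensors as polynomials in vector variables $s,t,u$, with coproduct $\varphi(s)\mapsto\varphi(s+t)$. We may also assume that $\Theta$ is homogeneous, of total degree $m\ge3$.

If $m=3$, then $\Theta=\pi_1\pi_3\Theta=0$.

If $m\ge4$, Cartier's theorem gives $G$ of degree $m$, with $G(s,0)=G(0,t)=0$, such that

$$\Theta(s,t,u)=G(s+t,u)+G(s,t)-G(s,t+u)-G(t,u).$$

Put $\lambda_i(t)=\partial_{s_i}G(s,t)|_{s=0}$ and $\nu_j(t)=\partial_{u_j}G(t,u)|_{u=0}$. The hypothesis $\pi_1\pi_3\Theta=0$ says that $\partial_i\nu_j=\partial_j\lambda_i$. Hence

$$\partial_j(\partial_l\lambda_i-\partial_i\lambda_l)=\partial_l\partial_i\nu_j-\partial_i\partial_l\nu_j=0.$$

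The polynomial in parentheses is homogeneous of degree $m-2>0$, so it vanishes. Thus $\lambda_i=\partial_i\varphi$ for some $\varphi$ of degree $m$. Then $\partial_i(\nu_j-\partial_j\varphi)=0$ for all $i$, so $\nu_j=\partial_j\varphi$.

It follows that $G(s,t)-\varphi(s+t)+\varphi(s)+\varphi(t)$ has no terms of degree at most 1 in $s$, and none in $t$. It therefore lies in $J\otimes J$, and its coboundary is $\Theta$. ∎

**Existence.** Let $\rho\in\hbar(A\otimes A)$ satisfy $S(\rho)=0$. Suppose that $F\in1+\rho+\hbar(J\otimes J)$ and that $\Omega=\Omega(F)$ is divisible by $\hbar^n$, with $n\ge1$. For $n=1$ we can take $F=1+\rho$.

Let $\Theta$ be the reduction of $\hbar^{-n}\Omega$ modulo ℏ. Since $F$ is counital, $\Theta\in(U^+)^{\otimes3}$. Expanding both sides verifies the identity

$$F_{123,4}\,\Omega_{1,2,3}+\Omega_{1,23,4}\,F_{23}+F_{1,234}\,\Omega_{2,3,4}=\Omega_{12,3,4}\,F_{12}+\Omega_{1,2,34}\,F_{34}.$$

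Its term of order $\hbar^n$ says that $d\Theta=0$. Lemma 1 gives $\pi_1\pi_3\Theta=0$.

By Lemma 2, $\Theta=dG$, and we lift $G$ to $J\otimes J$ over $K$. Then $\Omega(F-\hbar^nG)$ is divisible by $\hbar^{n+1}$. These corrections converge to a solution of (QS) with $\pi_1F=\rho$.

**Uniqueness and the formula.** Let $F$ solve (QS), with $\pi_1F=\rho$. By (3),

$$\pi_3(F_{1,23}F_{23})=\sum F'\otimes F''_{(1)}\otimes\pi(F''_{(2)})+\sum F'\otimes F''_{(1)}p_i\otimes L_{F''_{(2)}}(q_i).$$

Equate this with (6) and multiply the last two factors in $U$. The result is

$$(1\otimes N)F=T_\rho F.$$

We have $N(1)=0$. Modulo ℏ, the operator $N$ preserves the PBW filtration and acts by $n$ on its $n$-th graded piece. So $N$ is invertible on $\ker\varepsilon$, first modulo ℏ and then over $K$.

Both $F-1$ and the image of $T_\rho$ lie in $U\otimes\ker\varepsilon$. Hence

$$F=1+(1\otimes N^{-1})T_\rho F.$$

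Since $T_\rho$ is divisible by ℏ, iteration gives (4), and in particular uniqueness. The term $n=1$ of (4) is $\rho$.

Finally, $\Delta$ is cocommutative, so $F_{21}$ solves (QS) whenever $F$ does. Uniqueness gives $F(\rho)_{21}=F(\rho_{21})$. ∎

**Example.** Let $A=Ke$ with $e\cdot e=e$, and let $\rho=\hbar\,e\otimes e$. Put $c_n=\prod_{0\le j<n}(1+j\hbar)$. Then

$$F(\rho)=\sum_{n\ge0}\frac{\hbar^n\,n!}{c_n}\binom en\otimes\binom en .$$

Indeed, $\pi(f(e))=(f(1)-f(0))e$, so $\pi$ kills $\binom en$ for $n\ge2$. By the Chu–Vandermonde identity, the series takes the value $c_{a+b}/(c_ac_b)$ at nonnegative integers $(a,b)$. This proves the first equation of (QS).

## 4. Quantum para-Kähler algebras

A *quantum para-Kähler algebra* is a quadruple $(H,R,B_+,B_-)$ satisfying (Q1)–(Q3).

**(Q1)** $(H,\Delta_H)$ is a Hopf algebra over $K$ with $H/\hbar H=U(\mathfrak d)$ and $\dim\mathfrak d<\infty$. The element $R$ is a triangular structure:

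$$\Delta_H^{\rm op}=R\Delta_HR^{-1},\quad(\Delta_H\otimes1)R=R_{13}R_{23},\quad(1\otimes\Delta_H)R=R_{13}R_{12},\quad R_{21}=R^{-1}.$$

Moreover $R\equiv1+\hbar a\pmod{\hbar^2}$, with $a\in\Lambda^2\mathfrak d$ nondegenerate.

**(Q2)** $B_\pm$ are closed unital subalgebras with $\Delta_HB_+\subset B_+\otimes H$ and $\Delta_HB_-\subset H\otimes B_-$. Multiplication $B_+\otimes B_-\to H$ is bijective.

By (Q2), the $B_\pm$ are direct summands of $H$. Their reductions are coideal subalgebras of the cocommutative bialgebra $U(\mathfrak d)$, and hence are sub-bialgebras. By the Milnor–Moore theorem they are $U(\mathfrak p)$ and $U(\mathfrak q)$, and (Q2) gives $\mathfrak d=\mathfrak p\oplus\mathfrak q$. So multiplication $B_-\otimes B_+\to H$ is bijective as well. Define $\Pi_\pm:H\to B_\pm$ by

$$\Pi_+(b_-b_+)=\varepsilon(b_-)b_+,\qquad\Pi_-(b_+b_-)=\varepsilon(b_+)b_-\qquad(b_\pm\in B_\pm).$$

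**(Q3)** $(\Pi_+\otimes\Pi_+)R=1=(\Pi_-\otimes\Pi_-)R$.

At first order, (Q3) says that $\mathfrak p$ and $\mathfrak q$ are Lagrangian for the symplectic form $a^{-1}$. So the classical limit is a para-Kähler Lie algebra.

### 4.1 Quantization

Let $D=P\oplus Q$ be the double of a left-symmetric bialgebra over $K$, with the product (2). We saw in §2 that $S(r_D)=0$, so $F=F(\hbar r_D)$ exists.

In (4), the first tensor factor is only ever multiplied by elements of $P$. Applying the same observation to $F_{21}=F(\hbar(r_D)_{21})$ gives

$$F\in U(P)\otimes U(Q).$$

By Drinfeld's twisting construction [6; 11, Ch. XV], $\Delta_H=F^{-1}\Delta F$ and $R=F_{21}^{-1}F$ define a triangular Hopf algebra. Its $a$ is the reduction of $r_D-(r_D)_{21}$, so (Q1) holds.

For $B_+=U(P)$ and $B_-=U(Q)$, axiom (Q2) follows from PBW and $F\in B_+\otimes B_-$. Since $F_{21}^{-1}\in B_-\otimes B_+$ is counital,

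$$(\Pi_+\otimes1)R=F=(1\otimes\Pi_-)R. \tag{7}$$

This implies (Q3).

### 4.2 Dequantization

Let $(H,R,B_+,B_-)$ be any quantum para-Kähler algebra. In Steps 1–3, leg notation refers to $\Delta_H$. Projections onto coideal subalgebras were used to factor the $R$-matrices of quantum doubles in [13].

We need three properties of $\Pi_\pm$.

**(P1)** For $b\in B_\mp$ we have $\Pi_\pm(bh)=\varepsilon(b)\Pi_\pm(h)$. The kernel of $\Pi_\pm$ is the closed right ideal generated by $B_\mp\cap\ker\varepsilon$.

**(P2)** $(\Pi_+\otimes\Pi_+)\Delta_H\Pi_+=(\Pi_+\otimes\Pi_+)\Delta_H$.

**(P3)** We have $h\in B_-$ if and only if $(1\otimes\Pi_+)\Delta_Hh=h\otimes1$. We have $h\in B_+$ if and only if $(\Pi_-\otimes1)\Delta_Hh=1\otimes h$.

Property (P1) follows from the definition. Property (P2) follows from (P1) and $\Delta_HB_-\subset H\otimes B_-$.

In (P3), "only if" follows from (Q2). For "if", note that modulo ℏ we have $H=U(\mathfrak q)\otimes U(\mathfrak p)$ as a coalgebra, with $\Pi_+=\varepsilon\otimes1$. There the first condition forces $h\in U(\mathfrak q)$. So $h=b+\hbar h'$, where $b\in B_-$ and $h'$ satisfies the same condition. Iterating gives $h\in B_-$. The second statement is symmetric. The same argument applies to one leg of a tensor.

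**Step 1: the factor $F$.** Put $F=(\Pi_+\otimes1)R$. By (P1) and (Q3), the kernel of $\Pi_+\otimes1\otimes\Pi_+$ is a right ideal containing $R_{13}-1$. Hence

$$(1\otimes1\otimes\Pi_+)F_{1,23}=(\Pi_+\otimes1\otimes\Pi_+)(R_{13}R_{12})=F\otimes1.$$

By (P3), $F\in B_+\otimes B_-$.

In the same way, applying $\Pi_-\otimes1\otimes\Pi_-$ to $R_{13}R_{23}$ shows that $(1\otimes\Pi_-)R\in B_+\otimes B_-$. Both elements therefore equal $(\Pi_+\otimes\Pi_-)R$, so (7) holds. In particular, $F$ is counital and $F\equiv1\pmod\hbar$.

**Step 2: $R=F_{21}^{-1}F$.** Let $\Pi=1\otimes\Pi_+\otimes1$. The first leg of $F_{12,3}$ lies in $B_+$, so (P2) gives

$$\Pi(F_{12,3})=(\Pi_+\otimes\Pi_+\otimes1)F_{12,3}=(\Pi_+\otimes\Pi_+\otimes1)(R_{13}R_{23})=F_{13}F_{23}. \tag{8}$$

Thus $F_{13}R_{23}-F_{12,3}\in\ker\Pi$. This kernel is a right ideal, and it is stable under left multiplication by $H\otimes1\otimes H$.

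Put $G=RF^{-1}$. Multiply on the left by $G_{13}$ and on the right by $F_{12,3}^{-1}$. We obtain $G_{12,3}-G_{13}\in\ker\Pi$. By (P3), $G\in B_-\otimes H$, and hence $G^{-1}\in B_-\otimes H$.

Now apply $\Pi_-\otimes1$ to $R_{21}=R^{-1}=F^{-1}G^{-1}$. By (7) and (P1), this gives $F_{21}=G^{-1}$, as required.

**Step 3: the twist equation.** Put $X=F_{12}F_{12,3}$ and $Y=F_{23}F_{1,23}$. Both lie in $B_+\otimes H\otimes B_-$, and $\varepsilon\otimes1\otimes\varepsilon$ sends both to 1. By Step 2 and $R\Delta_H=\Delta_H^{\rm op}R$,

$$R_{12}R_{13}R_{23}=R_{12}F_{3,12}^{-1}F_{12,3}=F_{3,21}^{-1}F_{21}^{-1}F_{12}F_{12,3}=Y_{321}^{-1}X,$$

$$R_{23}R_{13}R_{12}=R_{23}F_{23,1}^{-1}F_{1,23}=F_{32,1}^{-1}F_{32}^{-1}F_{23}F_{1,23}=X_{321}^{-1}Y.$$

These are equal by the quantum Yang–Baxter equation. The elements $X_{321}^{-1}$ and $Y_{321}^{-1}$ lie in $B_-\otimes H\otimes B_+$. Applying $\Pi_+\otimes1\otimes\Pi_-$ and using (P1) gives $X=Y$.

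**Step 4: untwisting.** Put $\Delta=F\Delta_HF^{-1}$. It is coassociative by Step 3 and cocommutative by Step 2. In terms of $\Delta$, the equation $X=Y$ is the first equation of (QS).

We have $\Delta B_+\subset B_+\otimes H$ and $\Delta B_-\subset H\otimes B_-$. By cocommutativity, the $B_\pm$ are sub-bialgebras for $\Delta$.

Let $B$ be one of $H,B_+,B_-$. Every primitive element of $B/\hbar B$ lifts to a primitive element of $B$. Indeed, suppose that a lift $x\in\ker\varepsilon$ has $\bar\Delta x$ divisible by $\hbar^n$. The leading term of $\bar\Delta x$ is a symmetric 2-cocycle, so it is a coboundary by Cartier's theorem. We can therefore correct $x$ at order $\hbar^n$.

The primitive elements of $B$ thus form a Lie algebra that is free of finite rank over $K$. The map $U(\mathrm{Prim}\,B)\to B$ is an isomorphism modulo ℏ, and hence an isomorphism. We conclude that

$$(H,\Delta)=U(D),\qquad B_+=U(P),\qquad B_-=U(Q),\qquad D=P\oplus Q.$$

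**Step 5: the symplectic form.** We use quantum moment maps, as in [9, 10]. On $\mathcal O=\mathrm{Hom}_K(U(D),K)$ define the associative product

$$(f\star g)(u)=(f\otimes g)(\Delta(u)F).$$

Its unit is $\varepsilon$. Modulo ℏ, the algebra $\mathcal O$ is a formal power series ring. The induced Poisson bracket equals $a$ at the origin, so it is symplectic.

By the formal Poincaré lemma, every Poisson derivation of $\mathcal O/\hbar\mathcal O$ is Hamiltonian, and the Poisson centre consists of constants. By successive approximation, every $K$-linear derivation of $\mathcal O$ has the form $\hbar^{-1}[\mu,-]_\star$, with $\mu$ unique up to $K\varepsilon$.

For $x\in D$, the formula $(Z_xf)(u)=f(xu)$ defines a derivation. So there is a unique $\mu_x\in\mathcal O$, linear in $x$, with

$$\mu_x(1)=0,\qquad[\mu_x,f]_\star=\hbar Z_xf\quad\text{for all }f. \tag{9}$$

Evaluating at $u=1$ gives $(\mu_x\otimes1)F-(1\otimes\mu_x)F=\hbar x$. The two terms on the left lie in the augmentation ideals of $U(Q)$ and $U(P)$ respectively. Writing $x=x_P+x_Q$, we get

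$$(\mu_x\otimes1)F=\hbar x_Q,\qquad(1\otimes\mu_x)F=-\hbar x_P. \tag{10}$$

Define $\omega(x,y)=\mu_x(y)$. Since $[Z_y,Z_x]=Z_{[x,y]}$, the elements $Z_y\mu_x$ and $\mu_{[x,y]}$ differ by a constant. That is,

$$\mu_x(yu)=\mu_{[x,y]}(u)+\omega(x,y)\varepsilon(u). \tag{11}$$

The form $\omega$ has the four required properties.

- It is skew-symmetric, because $\hbar\,\omega(x,y)=[\mu_y,\mu_x]_\star(1)$.
- It is a cocycle, because (11) gives $\omega(x,[y,z])=\omega([x,y],z)-\omega([x,z],y)$.
- It is nondegenerate, because (10) gives $(\omega(x,-)\otimes1)a\equiv x\pmod\hbar$.
- It vanishes on $P\times P$ and $Q\times Q$. Indeed, computing $(\mu_x\otimes\mu_y)F$ in two ways by (10) gives $\omega(y,x_Q)=-\omega(x,y_P)$.

So $(D,P,Q,\omega)$ is a para-Kähler Lie algebra over $K$. It is therefore the double of a left-symmetric bialgebra.

**Step 6: the two constructions are inverse.** Give $D$ the product (2), with associated projection $\pi$. By (2) and (3), the functionals $u\mapsto\omega(x,\pi(u))$ vanish at 1 and satisfy the recursion (11). Hence $\mu_x=\omega(x,\pi(-))$.

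Since $\omega$ is nondegenerate, (10) now reads

$$\pi_1F=\pi_2F=\hbar r_D.$$

So $F$ solves (QS), and Theorem B gives $F=F(\hbar r_D)$. Thus $(H,R,B_+,B_-)$ is the quantization of the bialgebra found in Step 5.

Conversely, start from a double $(D,P,Q,\omega)$ and quantize it. By (7), Steps 1–4 recover $F$, $\Delta$, $D$, $P$ and $Q$. It remains to show that Step 5 recovers $\omega$. For this it suffices to check that $\mu_x:=\omega(x,\pi(-))$ satisfies (9).

These functionals satisfy (10) and (11). Put $\Psi(x,f)=[\mu_x,f]_\star-\hbar Z_xf$. By (10), $\Psi(x,f)(1)=0$ for all $x$ and $f$. By (11),

$$Z_y\Psi(x,f)=\Psi([x,y],f)+\Psi(x,Z_yf).$$

Induction on the PBW degree of $u$ gives $\Psi(x,f)(u)=0$ for all $u$. So (9) holds.

Neither construction depends on choices, so both respect isomorphisms. This proves Theorem C. ∎

## 5. Two consequences

The first consequence quantizes the coproduct $\alpha$ itself, including its symmetric part.

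**Corollary 3.** *Let $(A,\alpha)$ be a left-symmetric bialgebra over $k$. Then $U(\mathfrak g(A))[[\hbar]]$ has a canonical coassociative, counital coproduct $\Delta_\alpha$ such that*

$$\Delta_\alpha(x)\equiv x\otimes1+1\otimes x+\hbar\,\alpha(x)\pmod{\hbar^2}\qquad(x\in A).$$

*If $\alpha=\alpha_r$ and $S(r)=0$, then $F=F(\hbar r)$ satisfies $(\Delta_\alpha\otimes1)F=F_{13}F_{23}$. If $r$ is also symmetric, then $(1\otimes\Delta_\alpha)F=F_{12}F_{13}$.*

*Proof.* Quantize the double, with $P=A[[\hbar]]$, and put $F_D=F(\hbar r_D)$. Define $\Delta_\alpha=(\Pi_+\otimes\Pi_+)\Delta_H$ on $B_+=U(P)$. By (P2), this makes $B_+$ a quotient coalgebra of $H$. (The map $\Delta_\alpha$ need not be multiplicative.)

The first-order term of $\Delta_\alpha(x)$ is $\sum e_i\otimes[x,e^i]_P$, which equals $\alpha(x)$ by (1). By (8),

$$(\Delta_\alpha\otimes1)F_D=(F_D)_{13}(F_D)_{23}. \tag{12}$$

Now suppose that $\alpha=\alpha_r$ and $S(r)=0$. Define $\phi:D\to P$ by $\phi(x+\xi)=x+(\xi\otimes1)r$.

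We have $S(r)=r_{13}\cdot r_{23}-(\alpha_r\otimes1)r$, so $\phi|_Q$ preserves left-symmetric products. Applying $e^i\otimes1$ to $\alpha(e_j)=\alpha_r(e_j)$ shows that $\phi$ preserves the brackets (1). Hence $\phi$ extends to a Hopf map $U(D)\to U(P)$ that commutes with $\pi$ on $U(P)$ and on $U(Q)$.

Therefore $(1\otimes\phi)F_D$ solves (QS) with $\rho=\hbar r$, and so it equals $F(\hbar r)$. Applying $\phi$ to the third leg of (12) gives the first identity. For symmetric $r$, the second follows from $F_{21}=F$. ∎

For any solution $F$ of (QS), the element $F_{21}^{-1}F$ is a triangular structure on the twist of $U$, so it solves the quantum Yang–Baxter equation. For symmetric $r$ this element is 1, and the nontrivial $R$-matrix is the one on the double. For associative algebras there is a closed form.

**Corollary 4.** *Let $A$ be a unital associative algebra over $k$, and let $r\in A\otimes A$ satisfy $S(r)=0$. Then*

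$$(1+\hbar r_{21})^{-1}(1+\hbar r)$$

*solves the quantum Yang–Baxter equation in $A^{\otimes3}[[\hbar]]$.*

*Proof.* For associative $A$, the map $u\mapsto\varepsilon(u)1_A+\pi(u)$ is the algebra homomorphism $U\to A[[\hbar]]$ extending the identity of $A$. It kills $J$, so it sends $F(\hbar r)$ to $1+\hbar r$. ∎
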